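\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakj}{\mathfrak j}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\ip}{\langle\,,\rangle}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\iDer}{iDer}
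\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hypersurfaces with a transitive abelian group and the solution
of the Eastwood--Ezhov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{center}
\begin{minipage}[t]{105mm}\small
Eastwood and Ezhov conjectured that the Cayley hypersurface is the only
nondegenerate hypersurface in $\R^{n+1}$ with a transitive abelian group
of affine motions, one-dimensional isotropy and parallel affine normals.
Choi and Kim confirmed this for graphs over the whole of $\R^n$ which
bound a homogeneous domain. We determine all hypersurfaces with the
three properties. The conjecture is true when $n$ is odd or $n=2$. It is
false for every even $n\ge4$, where there are finitely many other
solutions, which we list and count. It is true in all dimensions for
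closed hypersurfaces, and also when the abelian group preserves volume.
The proof describes the orbits of abelian groups by commutative
algebras, and computes their isotropy by means of differential forms.
\end{minipage}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Cayley surface
\[ x_3=x_1x_2-\frac13x_1^3 \]
is one of the basic homogeneous examples of affine differential
geometry. Nomizu and Pinkall \cite{NP89} characterized it by the
parallelism of its nonzero cubic form, and Dillen and Vrancken
\cite{DV98} found analogues in higher dimensions among the hypersurfaces
with parallel difference tensor.

Eastwood and Ezhov \cite{EE06} took the symmetries of the surface as
their starting point. For $k\ge1$ let
\begin{equation}\label{cayley}
F_k(x_1,\dots,x_k)=\sum_{d=2}^{k+1}\frac{(-1)^d}{d}
\sum_{i_1+\cdots+i_d=k+1}x_{i_1}\cdots x_{i_d}
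\end{equation}
be the \emph{Cayley polynomial}, and put $F_0=0$. Thus $F_1=\frac12x_1^2$
and $F_2=x_1x_2-\frac13x_1^3$. The graph of $F_n$, or any affine image
of it, is a \emph{Cayley hypersurface} in $\R^{n+1}$. Such a
hypersurface $\Sigma$ satisfies three conditions:
\begin{enumerate}[\hspace{4mm}(E1)]
\item Some abelian group of affine transformations is transitive on $\Sigma$.
\item The isotropy of $\Sigma$ has dimension one.
\item All affine normals of $\Sigma$ have the same direction.
\end{enumerate}
They conjectured that no other nondegenerate hypersurface does so, and
they verified this for $n=3$.

Choi and Kim \cite{CK05} proved the conjecture under two further
hypotheses: that $\Sigma$ is the graph of a function defined on all of
$\R^n$, and that the domain above this graph is homogeneous. They asked
whether the second hypothesis can be removed, and whether the first one
follows from (E1)--(E3). Later Hu, Li and Zhang \cite{HLZ11} gave a
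differential geometric characterization of the Cayley hypersurface,
Hildebrand \cite{Hil} related it to polynomial quotient algebras, and
Fox \cite{Fox18} placed it in a family of improper affine spheres coming
from left symmetric algebras. As far as we know, the theorem of
\cite{CK05} has remained the best result on the conjecture itself.

The conjecture turns out to fail in $\R^5$. Consider the graph
\begin{equation}\label{example}
z=uv+\frac{x^2}{2u}+\frac{uy^2}{2},\qquad u>0 .
\end{equation}
Its Hessian determinant is $-1$, so (E3) holds. The affine vector fields
\[ u\partial_u+x\partial_x+z\partial_z,\qquad \partial_v+u\partial_z,\qquad
u\partial_x+x\partial_z,\qquad \partial_y-y\partial_v \]
commute and generate a transitive group. The isotropy at the point
$u=1$, $v=x=y=z=0$ is spanned by
$E=x\partial_x+y\partial_y+2v\partial_v+2z\partial_z$; a direct check
is given in Remark \ref{check}. But \eqref{example} is not congruent to
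a Cayley hypersurface, even locally.

We shall find all such examples. By a \emph{nodal polynomial} in $k\ge2$
real variables we mean one of the polynomials
\begin{equation}\label{nodalpoly}
\begin{array}{ll}
\pm F_i(x_1,\dots,x_i)\pm F_j(x_{i+1},\dots,x_k), & i,j\ge1,\ i+j=k,\\[1mm]
\re F_j(x_1+\sqrt{-1}\,x_2,\dots,x_{k-1}+\sqrt{-1}\,x_k),\quad & 2j=k,
\end{array}
\end{equation}
the two signs being independent.

\begin{mainthm}
A nondegenerate hypersurface $\Sigma\subset\R^{n+1}$, $n\ge2$, satisfies
{\rm (E1), (E2)} and {\rm (E3)} if and only if it is a Cayley
hypersurface, or $n=2k+2\ge4$ and $\Sigma$ is affinely congruent to the
graph
\begin{equation}\label{family}
z=u\Big(v+c\log u+G_1\big(\frac xu\big)+G_0(y)\Big),\qquad
u>0,\ \ v\in\R,\ \ x,y\in\R^k,
\end{equation}
with one of the following sets of data{\rm:}
\begin{enumerate}[\hspace{4mm}\rm(a)]
\item $c=0$, $G_1=F_k$ and $G_0=\pm F_k$.
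\item $k\ge2$, $c=1$, one of $G_0,G_1$ is $\pm F_k$ and the other is nodal.
\end{enumerate}
None of these graphs is locally congruent to a Cayley hypersurface.
Hence the conjecture of Eastwood and Ezhov holds exactly when $n$ is odd
or $n=2$.
\end{mainthm}

The exceptions are counted in Proposition \ref{count}. There are $2$,
$7$, $10$ and $13$ of them for $n=4$, $6$, $8$ and $10$. Either of two
natural hypotheses excludes them all.

\begin{corollary}\label{cor}
Let $\Sigma\subset\R^{n+1}$, $n\ge2$, be a nondegenerate hypersurface
with {\rm (E1)} and {\rm (E2)}. It is a Cayley hypersurface in each of
the following cases{\rm:}
\begin{enumerate}[\hspace{4mm}\rm(a)]
\item $\Sigma$ is a closed subset of $\R^{n+1}$ and satisfies {\rm (E3)}.
\item The abelian group in {\rm (E1)} preserves volume.
\end{enumerate}
\end{corollary}

Part (a) contains the theorem of Choi and Kim, with no hypothesis on the
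domain above $\Sigma$. In part (b) the condition (E3) is not needed.

Our conventions are as follows. Hypersurfaces are connected, and
$n\ge2$. We read (E1) as saying that $\Sigma$ is an orbit of a connected
abelian Lie subgroup $\A\subset\Aff(n+1)$. For an embedded hypersurface
this is no restriction, since a transitive abelian group can be replaced
by the identity component of its closure. As in \cite{EE06}, the
isotropy is measured by the Lie algebra $\frakj$ of affine vector fields
which are tangent to $\Sigma$ and vanish at a chosen point. For $n\ge3$
we shall see that $\frakj$ is the Lie algebra of the isotropy subgroup
of the affine automorphism group $\Aut(\Sigma)$. For $n=2$ see Remark
\ref{half}.

The proof begins by attaching to $\Sigma$ a commutative associative
algebra $\cR$ of dimension $n+1$ with a linear form $\pi$. This
construction is familiar from the Hassett--Tschinkel correspondence
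\cite{HT99,AZ22}, and the graphs studied in \cite{CK05} are the case of
a nilpotent $\cR$. We show that (E3) allows exactly two other types of
algebras, one of which exists only for even $n$. Next, the curvature of
the Blaschke metric shows that for $n\ge3$ every symmetry fixing the
origin is an automorphism of $\cR$. Finally we identify the derivations
annihilated by $\pi$ with the dual of a space of $1$-forms modulo exact
forms, and we classify the cases where this space has dimension at most
one. The last two steps do not use (E3), so for $n\ge3$ we also obtain
all hypersurfaces with (E1) and (E2) alone (Theorem \ref{E1E2}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous hypersurfaces and commutative algebras}

All algebras are commutative and associative, and need not have a unit.
They are finite dimensional, except for algebras of power series. We
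write $\lambda_a$ for the multiplication by $a$, and
$\tau(a)=\tr\lambda_a$. Expressions such as $1+a$ and $e^a$ are computed
after adjoining a new unit $1$.

\begin{definition}
A \emph{nondegenerate pair} $(\cR,\pi)$ consists of a real algebra $\cR$
of dimension $n+1$ and a linear form $\pi\ne0$ such that the inner
product $\langle a,b\rangle=\pi(ab)$ is nondegenerate on $U=\ker\pi$.
We put
\[ f(a)=e^a-1,\qquad \Sigma(\cR,\pi)=f(U)\subset\cR . \]
\end{definition}

For such a pair, $U$ generates $\cR$ and contains no nonzero ideal of
$\cR$. The set $\Sigma(\cR,\pi)$ is the orbit of $0$ under the abelian
group of the affine maps
\[ g_a(x)=e^a(1+x)-1,\qquad a\in U, \]
and the linear part of $g_a$ has determinant $e^{\tau(a)}$. It does not
change when $\pi$ is multiplied by a nonzero constant.

We recall two facts from \cite[Chapter II, \S3]{NS94}. Let $\eta$ be a
transversal field along a nondegenerate hypersurface, with second
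fundamental form $h_\eta$ and induced volume form $\theta_\eta$. Let
$\Delta_\eta$ be the determinant of $h_\eta$ in a frame of
$\theta_\eta$-volume one. Then the Blaschke metric is
$\pm|\Delta_\eta|^{-1/(n+2)}h_\eta$, and an affine transformation changes
it by a constant factor. If $\eta$ is a constant vector, then the affine
normals are everywhere parallel to $\eta$ if and only if $\Delta_\eta$
is constant.

\begin{proposition}\label{corr}
The nondegenerate hypersurfaces with {\rm (E1)} are, up to affine
congruence, exactly the hypersurfaces $\Sigma(\cR,\pi)$ of the
nondegenerate pairs. The pair can be chosen so that
$\A=\{g_a\mid a\in U\}$. In the parametrization $f$, the Blaschke metric
is a constant multiple of
\begin{equation}\label{metric}
h=e^{\sigma}\ip,\qquad\text{where }\ \sigma=\frac{2}{n+2}\,\tau|_U .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Sigma$ be a nondegenerate orbit of $\A$, and choose the origin on
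$\Sigma$. Represent affine maps by linear maps of $\R^{n+1}\times\R$ in
the usual way, and put $p_0=(0,1)$. Let $\cR$ be the associative algebra
generated by the Lie algebra $\fraka$ of $\A$. It is commutative, and it
maps $\R^{n+1}\times\R$ into $\R^{n+1}\times\{0\}$. The space
$(\R1\oplus\cR)p_0$ contains $\Sigma\times\{1\}$. It is therefore all of
$\R^{n+1}\times\R$, because $\Sigma$ lies in no affine hyperplane. By
commutativity, an element of $\cR$ which kills $p_0$ must then be zero.
So $a\mapsto ap_0$ identifies $\cR$ with $\R^{n+1}$. It identifies
$\fraka$ with the hyperplane $U=T_0\Sigma$ and $\exp a$ with $g_a$.
Hence $\Sigma=f(U)$.

Now let $\cR$ be any real algebra of dimension $n+1$, let $U=\ker\pi$ be
a hyperplane, and choose $\nu$ with $\pi(\nu)=1$. At $a\in U$ we have
$f_*b=e^ab$. Thus $f|_U$ is an immersion with the transversal field
$\eta=e^a\nu$. For $b,b'\in U$,
\[ \partial_b\partial_{b'}f=e^abb'
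=f_*\big(bb'-\pi(bb')\nu\big)+\pi(bb')\,\eta . \]
It follows that
\begin{equation}\label{gauss}
h_\eta=\ip,\qquad \theta_\eta=e^{\tau(a)}\theta_0 ,
\end{equation}
where $\theta_0$ is a constant volume form on $U$. So the hypersurface
is nondegenerate exactly when the pair is. In that case $\Delta_\eta$ is
a constant multiple of $e^{-2\tau}$, which gives \eqref{metric}.
\end{proof}

The building blocks of nondegenerate pairs are nilpotent algebras over
$\K=\R$ or $\C$ with a one-dimensional annihilator. Fels and Kaup
\cite{FK12} call them admissible, and use them in a similar way to
describe the tube realizations of hyperquadrics \cite{FK09}.

\begin{definition}
An \emph{admissible pair} $(\cN,\pi)$ over $\K$ consists of a nilpotent
$\K$-algebra $\cN\ne0$ and a $\K$-linear form $\pi$ whose kernel
contains no nonzero ideal. Its \emph{polynomial} is the function
$G(x)=-\pi\log(1+x)$ on $\ker\pi$.
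\end{definition}

Every subspace of the annihilator $\Ann\cN$ is an ideal, and every
nonzero ideal meets $\Ann\cN$ nontrivially. So admissibility means that
$\Ann\cN=\K\nu$ with $\pi(\nu)=1$. For $x\in\ker\pi$ and $w\in\K$ we
then have
\begin{equation}\label{log}
\pi\log(1+x+w\nu)=w-G(x).
\end{equation}

By the structure theory of Artinian rings, every real algebra is a product
\begin{equation}\label{decomp}
\cR=\cN_0\times\cB_1\times\cdots\times\cB_r,\qquad \cB_i=\K_ie_i\oplus\cN_i ,
\end{equation}
where $e_i$ is the unit of $\cB_i$, $\K_i$ is $\R$ or $\C$, and $\cN_i$
is a nilpotent $\K_i$-algebra, possibly zero. Here $\K_0=\R$. Given a
linear form $\pi$ on $\cR$, let $\pi_0$ be its restriction to $\cN_0$.
For $i\ge1$ write $\pi|_{\cB_i}=\re\pi_i$ with $\pi_i$ linear over
$\K_i$, and put
\[ \alpha_i=\pi_i(e_i)\in\K_i . \]
We keep this notation for the rest of the paper.

\begin{lemma}\label{nondeg}
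The pair $(\cR,\pi)$ is nondegenerate if and only if the following hold{\rm:}
\begin{enumerate}[\hspace{4mm}\rm(a)]
\item $(\cN_i,\pi_i)$ is admissible whenever $\cN_i\ne0$.
\item $\alpha_i\ne0$ whenever $i\ge1$ and $\cN_i=0$.
\item $\pi(e_1+\cdots+e_r)\ne0$ if $\cN_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (a) and (b) are necessary, since $U$ contains no nonzero
ideal of $\cR$. Assume them, and consider the bilinear form $\pi(ab)$ on
all of $\cR$. The factors in \eqref{decomp} are mutually orthogonal. If
$a\in\cB_i$ lies in the radical of the form, then $a\cB_i$ is an ideal
contained in $\ker\pi_i$. It is a proper ideal, so it lies in $\cN_i$,
and hence $a=0$. In the same way the radical on $\cN_0$ is $\Ann\cN_0$.
If $\cN_0\ne0$, then $U$ is a complement of the radical, and the pair is
nondegenerate. If $\cN_0=0$, then the form is nondegenerate on $\cR$,
and $U$ is the orthogonal complement of the unit $e=e_1+\cdots+e_r$. So
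$U$ is nondegenerate exactly when $\pi(e^2)=\pi(e)\ne0$.
\end{proof}

\begin{thm}\label{types}
Let $(\cR,\pi)$ be a nondegenerate pair. Then $\Sigma=\Sigma(\cR,\pi)$
satisfies {\rm (E3)} if and only if the pair has one of the following
types{\rm:}
\begin{enumerate}[\hspace{4mm}\rm(I)]
\item $\cR=\cN_0$ is nilpotent. Then $\Sigma$ is the graph over $\R^n$
of the polynomial of $(\cN_0,\pi_0)$.
\item $\cR=\R\times\cS$, where $\cS$ is a product of fields, and
$U=\{(t,s)\mid nt=2\tr\lambda_s\}$. Then $\Sigma$ is congruent to the
graph $z=(\det\lambda_x)^{2/n}$ over the identity component of the
group of units of $\cS$.
\item $n=2k+2$ with $k\ge0$, $r=1$, $\K_1=\R$ and
$\dim\cN_0=\dim\cN_1=k+1$. Then $\Sigma$ is congruent to the graph
\eqref{family}, where $c=-\alpha_1$ and $G_i$ is the polynomial of
$(\cN_i,\pi_i)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu$ span the affine normal line at $0$, with $\pi(\nu)=1$. By
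homogeneity $e^a\nu$ spans the normal line at $f(a)$. If (E3) holds,
then $U\nu\subset\R\nu$. Since $U$ generates $\cR$, the line $\R\nu$ is
an ideal.

Consider therefore any $\nu$ with $\pi(\nu)=1$ which spans an ideal.
Write $a\nu=\chi(a)\nu$. Then $\chi:\cR\to\R$ is an algebra
homomorphism, possibly zero, and $\tau(\nu)=\chi(\nu)$. Since
$\nu=e^{-\chi(a)}\eta$, we get from \eqref{gauss}
\[ h_\nu=e^{\chi}\ip,\qquad \theta_\nu=e^{\tau-\chi}\theta_0,\qquad
\Delta_\nu=\mathrm{const}\cdot e^{(n+2)\chi-2\tau}. \]
Thus the normals are parallel to $\nu$ if and only if
$(n+2)\chi-2\tau$ vanishes on $U$. Evaluating this linear form at $\nu$,
we can write the condition as
\begin{equation}\label{key}
(n+2)\chi-2\tau=n\,\chi(\nu)\,\pi\quad\text{on }\cR .
\end{equation}

{\bf (Case 1)} $\chi(\nu)\ne0$. Then $\nu/\chi(\nu)$ is an idempotent,
and $\cR=\R\times\cS$ with $\cS=\ker\chi$. The nilpotent elements form
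an ideal on which $\chi$ and $\tau$ vanish. By \eqref{key} this ideal
lies in $U$, so it is zero and $\cS$ is a product of fields. The left
side of \eqref{key} at $(t,s)$ is $nt-2\tr\lambda_s$. This is type (II).

{\bf (Case 2)} $\chi(\nu)=0$. Then $(n+2)\chi=2\tau$ on $\cR$. If $r=0$,
we have type (I). Let $r\ge1$. Since $\tau(e_i)=\dim_\R\cB_i>0$ and
$\chi(e_i)\in\{0,1\}$, we have $\chi(e_i)=1$ for all $i$. As $e_ie_j=0$
for $i\ne j$, this forces $r=1$. Moreover $\K_1=\R$, because $\chi$ is a
nonzero homomorphism on $\K_1e_1$. Finally $\dim\cB_1=\frac n2+1$, and so
$\dim\cN_0=\dim\cN_1=\frac n2$. This is type (III).

Conversely, choose $\nu$ in $\Ann\cN_0$ for type (I), in
$\R\times\{0\}$ for type (II), and in $\Ann\cN_1$ for type (III). In
each case $\nu$ spans an ideal and $(n+2)\chi-2\tau$ vanishes on $U$.
For type (III) this holds because $\chi(a)$ is the $e_1$-coordinate of
$a$ and $\tau=(k+2)\chi$.

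It remains to find the equations. For type (I) use \eqref{log}, and for
type (II) use $\det e^{\lambda_s}=e^{\tr\lambda_s}$. For type (III), let
$\nu_i\in\Ann\cN_i$ satisfy $\pi(\nu_i)=1$, and write a point of $\cR$ as
\[ p=(y-v\nu_0)+\big((u-1)e_1+x+z\nu_1\big),\qquad
y\in\cN_0\cap U,\ \ x\in\cN_1\cap U . \]
The map $f$ is a bijection from $\cR$ onto the half space $u>0$. By
\eqref{log},
\[ \pi\big(f^{-1}(p)\big)=-v-G_0(y)+\alpha_1\log u+\frac zu-G_1\big(\frac xu\big), \]
and the vanishing of this expression is \eqref{family}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The isotropy algebra}

In this section we show that the hypersurface determines its algebra.
For nilpotent algebras, results of this kind are in \cite{CK05} and
\cite[Theorem 2.32]{AZ22}. In general the assertion fails for $n=2$,
since open parts of paraboloids occur in all three types of Theorem
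\ref{types}.

\begin{thm}\label{rigid}
Let $(\cR,\pi)$ and $(\cR',\pi')$ be nondegenerate pairs of dimension
$n+1$. Assume that $n\ge3$, or that both $\tau|_U$ and $\tau'|_{U'}$
vanish. A linear isomorphism $g:\cR\to\cR'$ carries the germ of
$\Sigma(\cR,\pi)$ at $0$ to that of $\Sigma(\cR',\pi')$ if and only if
it is an algebra isomorphism with $gU=U'$. In this case it carries the
whole hypersurface $\Sigma(\cR,\pi)$ onto $\Sigma(\cR',\pi')$.
\end{thm}

\begin{proof}
An algebra isomorphism commutes with the exponential, so only the
necessity needs a proof. Define a local diffeomorphism $\phi$ from $U$
to $U'$ by $g\circ f=f'\circ\phi$ and $\phi(0)=0$. Its differential at
$0$ is $g|_U$, so $gU=U'$. For the metrics \eqref{metric} we have
$\phi^*h'=\kappa h$ with a constant $\kappa\ne0$.

We claim that $\sigma'\circ\phi=\sigma$. We may assume that $n\ge3$. Let
$\sigma^\sharp\in U$ be dual to the linear form $\sigma$ with respect to
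$\ip$. By the formulas for a conformal change of metric
\cite[Theorem 1.159]{Bes87}, the Levi-Civita connection and the Ricci
tensor of $h$ are
\begin{align*}
\widehat\nabla_bb'&=\tfrac12\big(\sigma(b)b'+\sigma(b')b-\langle b,b'\rangle\sigma^\sharp\big),\\
\Ric&=\tfrac{n-2}{4}\big(d\sigma\otimes d\sigma-\sigma(\sigma^\sharp)\ip\big),
\end{align*}
where $b$ and $b'$ are constant vector fields on $U$. If $\mathrm{scal}$
denotes the scalar curvature, it follows that
\begin{align}
\Ric-\frac{\mathrm{scal}}{n-1}\,h&=\frac{n-2}{4}\,d\sigma\otimes d\sigma,\label{ric}\\
\widehat\nabla d\sigma+d\sigma\otimes d\sigma&=\tfrac12\sigma(\sigma^\sharp)\ip .\label{hess}
\end{align}
The connection and the left side of \eqref{ric} do not change when $h$
is multiplied by a nonzero constant. Hence $\phi^*d\sigma'=\pm d\sigma$,
with a constant sign near $0$. Suppose that the sign is negative.
Pulling back \eqref{hess} from $U'$, we see that
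$-\widehat\nabla d\sigma+d\sigma\otimes d\sigma$ is a multiple of $\ip$
at each point. Adding \eqref{hess}, we see that
$d\sigma\otimes d\sigma$ is such a multiple too. Its rank is at most
one, so $d\sigma=0$. Thus $\phi^*d\sigma'=d\sigma$ in all cases, and the
claim follows since $\phi(0)=0$.

Consequently $\phi^*\ip'=\kappa\ip$. So $\phi$ preserves the flat
connections of $U$ and $U'$, and $\phi=g|_U$ near $0$. This means that
$g(e^a-1)=e^{ga}-1$ for small $a\in U$. Comparing homogeneous terms, we
get $g(a^j)=(ga)^j$ for all $j$. By polarization,
$g(a_1\cdots a_j)=(ga_1)\cdots(ga_j)$ for $a_1,\dots,a_j\in U$. These
products span $\cR$, and therefore $g$ is multiplicative.
\end{proof}

For an admissible pair $(\cN,\pi)$ over $\K$, let $\iDer(\cN,\pi)$ be
the $\K$-vector space of all $\K$-linear derivations $D$ of $\cN$ with
$\pi\circ D=0$. This corresponds to the algebra of infinitesimal
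isometry derivations in \cite{CK05}. We call a $\K$-linear derivation
with $\pi\circ D=\pi$ a \emph{dilation}.

We shall use that a derivation $D$ maps nilpotent elements to nilpotent
elements. Indeed, if $x^j=0$, then $0=D^j(x^j)$ is congruent to
$j!\,(Dx)^j$ modulo the ideal generated by $x$.

\begin{proposition}\label{dim}
Let $(\cR,\pi)$ be a nondegenerate pair with $n\ge3$ or $\tau|_U=0$.
Then $\frakj$ is the Lie algebra of the isotropy subgroup of
$\Aut(\Sigma)$, and
\[ \dim\frakj=\varepsilon+\sum_{\cN_i\ne0}\dim_\R\iDer(\cN_i,\pi_i). \]
Here $\varepsilon=1$ if all $\alpha_i$ vanish and every nonzero
$(\cN_i,\pi_i)$ has a dilation, and $\varepsilon=0$ otherwise.
\end{proposition}

\begin{proof}
An element of $\frakj$ at the point $0$ is a linear vector field whose
flow preserves the germ of $\Sigma$. By Theorem \ref{rigid}, the flow
consists of automorphisms of $\cR$ preserving $U$, and these
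automorphisms form the isotropy subgroup of $\Aut(\Sigma)$. So $\frakj$
is the space of derivations $D$ of $\cR$ with $\pi\circ D=s\pi$ for some
$s\in\R$.

A derivation kills each $e_i$, and also $\sqrt{-1}\,e_i$ if $\K_i=\C$.
Hence it preserves the factors in \eqref{decomp}, is $\K_i$-linear on
each of them, and preserves each $\cN_i$. Conversely, any family of
$\K_i$-linear derivations of the $\cN_i$ defines a derivation of $\cR$.
The equation $\pi\circ D=s\pi$ says that $\pi_i\circ D=s\pi_i$ on every
$\cN_i$, and that $s\alpha_i=0$ for $i\ge1$. The solutions with $s=0$
form the direct sum of the spaces $\iDer(\cN_i,\pi_i)$. A solution with
$s=1$ exists exactly when $\varepsilon=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Filiform pairs and nodal pairs}

In view of Proposition \ref{dim}, we have to find the admissible pairs
with $\dim\iDer\le1$. Let $\frakn$ be the maximal ideal of a power
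series ring, or a quotient of it, and let $\pi\ne0$ be a linear form
which vanishes on some power of $\frakn$. Dividing $\frakn$ by the
largest ideal contained in $\ker\pi$ gives an admissible pair, which we
denote by $[\frakn,\pi]$. If $\frakn$ maps onto the algebra of an
admissible pair, then that pair is isomorphic to $[\frakn,\pi]$ for the
pulled back form $\pi$.

Let $\rho_k$ be the linear form on $t\K[[t]]$ which takes the
coefficient of $t^{k+1}$.

\begin{definition}
An admissible pair over $\K$ is \emph{filiform} if it is isomorphic to
$[\,t\K[[t]],\pm\rho_k]$ for some $k\ge0$. A real admissible pair is
\emph{nodal} if it is isomorphic to
\[ [\,t\R[[t]]\times t\R[[t]],\ \epsilon\rho_i\oplus\delta\rho_j]
\qquad\text{or}\qquad[\,t\C[[t]],\ \re\rho_j], \]
where $i,j\ge1$ and $\epsilon,\delta\in\{\pm1\}$.
\end{definition}

In the filiform case, the classes of $t,\dots,t^k$ form a basis of
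$\ker\pi$. In the first nodal case, a basis of $\ker\pi$ is given by
$t,\dots,t^i$ in the first factor and $t,\dots,t^j$ in the second. In
the second nodal case, $\ker\pi$ is the image of
$\C t\oplus\cdots\oplus\C t^j$. The dimensions of the algebras are
$k+1$, $i+j+1$ and $2j+1$. Definition \eqref{cayley} can be written as
\[ F_k(x_1,\dots,x_k)=-\rho_k\log(1+x_1t+\cdots+x_kt^k). \]
Hence the polynomials of the filiform pairs are $\pm F_k$, and those of
the nodal pairs are the nodal polynomials \eqref{nodalpoly}. The link
between $F_k$ and filiform algebras is due to Choi; see \cite{CK05}.

\begin{lemma}\label{onevar}
Let $\pi$ be a $\K$-linear form on $t\K[[t]]$ which vanishes on
$t^{k+2}\K[[t]]$ and has $\pi(t^{k+1})\ne0$. Then a change of the
parameter transforms $\pi$ into $\pm\rho_k$. The positive sign can be
achieved if $\K=\C$ or $k$ is even.
\end{lemma}

\begin{proof}
Put $\omega=\sum_{j=1}^{k+1}\pi(t^j)\,t^{-j}/j$, so that
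$\pi(p)=\Res(\omega\,dp)$. Since $\omega$ has a pole of order $k+1$,
taking a root gives a parameter $s$ with
$\omega=\pm s^{-(k+1)}/(k+1)$. The sign can be taken positive in the
stated cases. The residue does not depend on the parameter. So $\pi(p)$
is the coefficient of $s^{k+1}$ in $\pm p$.
\end{proof}

Let $(\cN,\pi)$ be admissible and $m=\dim\cN/\cN^2$. Write
\[ \K1\oplus\cN=P/I,\qquad P=\K[[x_1,\dots,x_m]], \]
where $I\subset\frakm^2$ and $\frakm$ is the maximal ideal of $P$. Let
$\Omega=\bigoplus_iP\,dx_i$ be the space of formal $1$-forms, and write
$\partial_i=\partial/\partial x_i$.

\begin{proposition}\label{dual}
The space $\iDer(\cN,\pi)$ is dual to $\Omega/(I\Omega+dP)$. In
particular{\rm:}
\begin{enumerate}[\hspace{4mm}\rm(a)]
\item It is zero if $m=1$.
\item Its dimension is at least $m(m-1)/2$.
\item If $m=2$, its dimension is the codimension in $P$ of the vector
space $\partial_1I+\partial_2I$.
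\end{enumerate}
\end{proposition}

\begin{proof}
Extend $\pi$ to $P/I$ by $\pi(1)=0$. The kernel of $\pi$ still contains
no nonzero ideal, so the form $\pi(ab)$ is nondegenerate on $P/I$.
Therefore every linear form on $\Omega/I\Omega$ is
\[ \Lambda_b\Big(\sum p_i\,dx_i\Big)=\pi\Big(\sum p_ib_i\Big) \]
for a unique $b\in(P/I)^m$. Let $D_b=\sum b_i\partial_i:P\to P/I$. Then
$\Lambda_b(dp)=\pi(D_bp)$.

Suppose that $\Lambda_b$ vanishes on $dP$. For $q\in I$ and $p\in P$ we
have
\[ 0=\pi\big(D_b(pq)\big)=\pi(p\,D_bq), \]
and hence $D_bq=0$. So $D_b$ induces a derivation of $P/I$. It preserves
the set $\cN$ of nilpotent elements, and it belongs to $\iDer(\cN,\pi)$.
Conversely, any $D\in\iDer(\cN,\pi)$ arises in this way from a unique
$b$, namely $b_i=Dx_i$. This proves the duality.

If $m=1$, then $\Omega=dP$, which gives (a). If a form lies in
$I\Omega+dP$, then its exterior derivative vanishes at the origin,
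because $I\subset\frakm^2$. So the forms $x_i\,dx_j$ with $i<j$ are
independent in the quotient, which gives (b). If $m=2$, the exterior
derivative maps $\Omega$ onto $P\,dx_1\wedge dx_2$ with kernel $dP$. It
maps $I\Omega$ onto $(\partial_1I+\partial_2I)\,dx_1\wedge dx_2$, which
gives (c).
\end{proof}

Part (a) of the next theorem, over $\R$, and the dilation of a filiform
pair are contained in \cite{CK05} in the language of left symmetric
algebras. Part (b) is what is needed to go further.

\begin{thm}\label{small}
Let $(\cN,\pi)$ be an admissible pair over $\K$.
\begin{enumerate}[\hspace{4mm}\rm(a)]
\item $\iDer(\cN,\pi)=0$ if and only if the pair is filiform.
\item For $\K=\R$, $\dim\iDer(\cN,\pi)=1$ if and only if the pair is nodal.
\item Filiform pairs and nodal pairs have dilations.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition \ref{dual}, $\iDer(\cN,\pi)=0$ if and only if $m=1$.
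By Lemma \ref{onevar}, this means that the pair is filiform.

(b) Both conditions imply $m=2$, so we assume this. Since
$\partial_1I+\partial_2I\subset\frakm$, the dimension of
$\iDer(\cN,\pi)$ is one if and only if
\begin{equation}\label{eqm}
\partial_1I+\partial_2I=\frakm .
\end{equation}

If the pair is nodal, then $I$ contains $x_1x_2$ or $x_1^2+x_2^2$ for
the obvious choice of generators. In the first case \eqref{eqm} follows
from $\partial_1(x_1x_2P)=x_2P$ and $\partial_2(x_1x_2P)=x_1P$. The
second case reduces to the first by complexification and a linear change
of variables.

Conversely, assume \eqref{eqm}. Let $Q$ be the vector space of the
quadratic terms of the elements of $I$. The partial derivatives of the
forms in $Q$ span all linear forms. If every form in $Q$ were
degenerate, then $Q$ would contain $l_1^2$ and $l_2^2$ for two
independent linear forms $l_1$ and $l_2$. But then it would contain the
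nondegenerate form $l_1^2+l_2^2$. So some element of $I$ has a
nondegenerate quadratic term. By the formal Morse lemma we can choose
the variables so that $I$ contains $x_1x_2$ or $x_1^2+x_2^2$. Thus $\cN$
is a quotient of
\[ \frakm/(x_1x_2)\cong t\R[[t]]\times t\R[[t]]\qquad\text{or}\qquad
\frakm/(x_1^2+x_2^2)\cong t\C[[t]], \]
where the last isomorphism sends $x_1$ to $t$ and $x_2$ to
$\sqrt{-1}\,t$. The pulled back form is $\pi'\oplus\pi''$ in the first
case, and $\re\pi'$ with a complex linear $\pi'$ in the second.

Since $\dim\cN\ge2$, the ideal $\cN^2$ is nonzero and so contains
$\Ann\cN$. Hence neither $x_1$ nor $x_2$ lies in $\Ann\cN$. It follows
that none of the forms $\pi',\pi''$ vanishes on all series of order at
least two. Applying Lemma \ref{onevar} to each of these forms, we find
that the pair is nodal.

(c) The derivation $D_k=\frac{1}{k+1}\,t\frac{d}{dt}$ satisfies
$\rho_k\circ D_k=\rho_k$. Take $D=D_k$ in the filiform case, and
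$D=D_i\oplus D_j$ or $D=D_j$ in the two nodal cases. If $J$ is the
largest ideal in $\ker\pi$, then $J+DJ$ is again an ideal in $\ker\pi$.
So $D$ preserves $J$ and induces a dilation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem}

We first leave (E3) aside. Together with Proposition \ref{corr} and
Lemma \ref{nondeg}, the following theorem lists all nondegenerate
hypersurfaces with (E1) and (E2) for $n\ge3$.

\begin{thm}\label{E1E2}
Let $(\cR,\pi)$ be a nondegenerate pair with $n\ge3$ or $\tau|_U=0$.
Then $\Sigma(\cR,\pi)$ satisfies {\rm (E2)} if and only if one of the
following holds{\rm:}
\begin{enumerate}[\hspace{4mm}\rm(A)]
\item All $\alpha_i$ vanish, and every nonzero $(\cN_i,\pi_i)$ is filiform.
\item Some $\alpha_i$ is nonzero, exactly one of the nonzero pairs
$(\cN_i,\pi_i)$ is not filiform, and that pair has $\K_i=\R$ and is nodal.
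\end{enumerate}
\end{thm}

\begin{proof}
If $\dim\frakj=1$, then every $\iDer(\cN_i,\pi_i)$ has real dimension at
most one by Proposition \ref{dim}. It must be zero when $\K_i=\C$. By
Theorem \ref{small}, every nonzero $(\cN_i,\pi_i)$ is therefore
filiform, or real and nodal. The same is true under (A) or (B), so we
may assume it. All these pairs have dilations. Thus $\varepsilon=1$ in
Proposition \ref{dim} exactly when all $\alpha_i$ vanish, and
$\dim\frakj$ is $\varepsilon$ plus the number of nodal pairs.
\end{proof}

The surfaces which are not covered by this theorem can be treated directly.

\begin{lemma}\label{surf}
For $n=2$, no surface of type {\rm (II)} or {\rm (III)} satisfies {\rm (E2)}.
\end{lemma}

\begin{proof}
The surfaces of type (II) are open parts of $z=x_1x_2$ and
$z=x_1^2+x_2^2$. Those of type (III) are $z=uv+cu\log u$ with $u>0$. An
open part of a paraboloid has $\dim\frakj=2$, so only type (III) with
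$c\ne0$ remains.

Put $w=v+c\log u$, so that $z=uw$ on the surface. An affine vector field
$X$ is tangent if and only if $Xz=(w+c)\,Xu+u\,Xv$ there. The functions
$u$, $w$ and $\log u$ are algebraically independent. Comparing the
coefficients of $\log u$ shows that $Xu$, $Xv$ and $Xz$ do not involve
$v$. The remaining coefficients give
\[ Xu=su,\qquad Xv=t,\qquad Xz=(cs+t)u+sz \]
with constants $s$ and $t$. If $X$ vanishes at a point with $u>0$, then
$s=t=0$. Hence $\frakj=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{corr} and Theorem \ref{types}, the nondegenerate
hypersurfaces with (E1) and (E3) are the $\Sigma(\cR,\pi)$ of types (I),
(II) and (III). We determine which of them satisfy (E2).

For type (I) we have $\tau=0$ and $r=0$. Theorem \ref{E1E2} applies for
all $n\ge2$, and (B) cannot occur. So (E2) holds if and only if
$(\cR,\pi)$ is filiform. This gives the graph of $\pm F_n$, which is a
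Cayley hypersurface.

By Lemma \ref{surf} we may assume $n\ge3$ for the other two types. For
type (II) all $\cN_i$ are zero and the $\alpha_i$ are nonzero. So
$\frakj=0$ by Proposition \ref{dim}.

For type (III) we have $n=2k+2$ with $k\ge1$. If $\alpha_1=0$, then (E2)
is equivalent to (A), that is, both $(\cN_0,\pi_0)$ and $(\cN_1,\pi_1)$
are filiform. Replacing $\pi$ by $-\pi$ if necessary, we obtain
\eqref{family} with the data (a). If $\alpha_1\ne0$, we rescale $\pi$ so
that $\alpha_1=-1$. Then (E2) is equivalent to (B), that is, one of the
two pairs is filiform and the other is nodal. This gives the data (b).

Conversely, given the data (a) or (b), take the filiform or nodal pairs
$(\cN_i,\pi_i)$ with the polynomials $G_i$. Put
$\cR=\cN_0\times(\R e_1\oplus\cN_1)$ and $\alpha_1=-c$. This pair is
nondegenerate by Lemma \ref{nondeg}, and it is of type (III). Its
hypersurface is \eqref{family}, and it satisfies (E1), (E2) and (E3) by
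what we have just proved.

Finally, this algebra has the nonzero idempotent $e_1$, whereas the
algebra of a Cayley hypersurface is nilpotent. Both hypersurfaces are
homogeneous, so a local congruence between them could be taken to fix
the origin. This is impossible by Theorem \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The graph \eqref{family} contains the curve $v=0$, $x=y=0$,
$z=cu\log u$. As $u\to0$, the curve converges to a point outside the
graph. So the graph is not closed, and the Main Theorem leaves only the
Cayley hypersurface.

(b) Write $\Sigma=\Sigma(\cR,\pi)$ with $\A=\{g_a\mid a\in U\}$. The
hypothesis says that $\tau|_U=0$, so $\tau$ is a multiple of $\pi$. By
Theorem \ref{E1E2}, some $\cN_i$ is nonzero. The form $\tau$ vanishes on
$\cN_i$ and $\pi$ does not, hence $\tau=0$. Since $\tau(e_j)>0$ for
every $j\ge1$, we have $r=0$. Thus $\Sigma$ is of type (I), and it is a
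Cayley hypersurface as above.
\end{proof}

\begin{proposition}\label{count}
Let $n=2k+2\ge4$. Apart from the Cayley hypersurface, the number of
affine congruence classes of nondegenerate hypersurfaces in $\R^{n+1}$
with {\rm (E1), (E2)} and {\rm (E3)} is
\[ 4k-2\ \text{ if $k$ is odd},\qquad 7\ \text{ if }k=2,\qquad
1+2\Big\lfloor\frac{5k+6}{4}\Big\rfloor\ \text{ if $k\ge4$ is even}. \]
\end{proposition}

\begin{proof}
Let $\gamma$ and $\beta$ be the numbers of isomorphism classes of real
filiform pairs and of nodal pairs of dimension $k+1$, where isomorphisms
preserve $\pi$. The form $\rho_k(ab)$ has signature $1$ for odd $k$ and
$0$ for even $k$. With Lemma \ref{onevar} this gives $\gamma=2$ for odd
$k$ and $\gamma=1$ for even $k$.

By Theorem \ref{rigid}, a congruence fixing the origin is an algebra
isomorphism which multiplies $\pi$ by a constant. It preserves $e_1$,
$\cN_0$ and $\cN_1$. In case (a) the constant is arbitrary, and the only
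invariant is the product of the two signatures. So there are $\gamma$
classes. In case (b) the constant is $1$, because $\alpha_1=-1$. So
there are $2\gamma\beta$ classes.

To find $\beta$, take $i\le j$ in the first kind of nodal pair. The sign
attached to an even index can be made positive, and for $i=j$ the two
signs can be interchanged. For $j=1$, the second kind is isomorphic to
the first kind with $\epsilon=-\delta$. There are no other coincidences.
Indeed, $j$ is determined by $\cN^{j+1}\ne0=\cN^{j+2}$, and the form
$a\mapsto\pi(a^{j+1})$ on $\cN/\cN^2$ is
\[ \delta x_2^{j+1}\ \ (i<j),\qquad
\epsilon x_1^{j+1}+\delta x_2^{j+1}\ \ (i=j),\qquad\text{or}\qquad
\re(x_1+\sqrt{-1}\,x_2)^{j+1}. \]
For $j\ge2$ only the last of these has more than two distinct real
linear factors. Together with the signature of $\pi(ab)$, this form also
determines the signs attached to odd indices.

If $k$ is odd, each of the $(k-1)/2$ choices of $i<j$ gives two classes,
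so $\beta=k-1$. If $k$ is even, a choice of $i<j$ gives four classes for
odd $i$ and one for even $i$. The choice $i=j$ gives three classes for
odd $i$ and one for even $i$. The second kind adds one class if $k\ge4$.
Hence $\beta=3$ for $k=2$, and $\beta=\lfloor(5k+6)/4\rfloor$ for even
$k\ge4$. The total is $\gamma+2\gamma\beta$.
\end{proof}

\begin{remark}\label{check}
The isotropy of \eqref{example} can be found without the general theory.
The hypersurface is Zariski dense in the zero set of the irreducible
polynomial $q=2uz-2u^2v-x^2-u^2y^2$. So $X\in\frakj$ satisfies
$Xq=\kappa q$ with a constant $\kappa$. The quartic terms and the
coefficient of $uy^2$ show that $Xu$ is a constant multiple of $u$, and
that the linear part of $Xy$ is a multiple of $y$. Since $X$ vanishes at
the base point, $Xu=0$ and $Xy=\frac\kappa2y$. After subtracting
$\frac\kappa2E$ from $X$, we are left with $u\,Xz=u^2Xv+x\,Xx$. Hence
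$Xv$ is constant, $Xx=su$ and $Xz=sx$ with a constant $s$. Vanishing at
the base point now gives $X=0$. Thus $\frakj=\R E$.
\end{remark}

\begin{remark}\label{half}
One could define (E2) by the isotropy subgroup of $\Aut(\Sigma)$ instead
of by $\frakj$. By Proposition \ref{dim} this changes nothing for
$n\ge3$, and nothing in Corollary \ref{cor}. For $n=2$ one has to
examine the three open parts of paraboloids in the proof of Lemma
\ref{surf}. The quadrant and the punctured paraboloid have finite
isotropy groups. The half paraboloid $z=uv$, $u>0$, has a
one-dimensional isotropy group. So the only effect is to admit $k=0$ in
case (a) of the Main Theorem.
\end{remark}

This also answers the two questions at the end of \cite{CK05}. For a
graph over $\R^n$ with (E1), (E2) and (E3), the homogeneity of the
domain above it is automatic, since the graph is a Cayley hypersurface
by Corollary \ref{cor}. On the other hand, (E1), (E2) and (E3) force
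$\Sigma$ to be a graph over all of $\R^n$ precisely when $n$ is odd or
$n=2$.

\end{document}
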